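\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\I}{\mathcal{I}}
\newcommand{\ann}{\operatorname{ann}}

\begin{document}

\title{Whiskers and direct sum decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Francisco and H\`a: if deleting a set $S$ of vertices from a graph $G$ leaves a chordal graph or a five-cycle, then attaching a whisker at each vertex of $S$ makes $G$ sequentially Cohen-Macaulay. The proof rests on one observation. If $A$ is the quotient by an edge ideal and $x,y$ are distinct vertices with $N[x]\subseteq N[y]$, then the ideal $yA$ is a direct summand of $A$ over the subring generated by $x+y$ and the other variables. No simplicial complexes, shellings, or Alexander duals are needed. The same splitting gives the necessary condition of Francisco and H\`a, and determines exactly when a whiskered graph is sequentially Cohen-Macaulay.
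\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Let $k$ be any field and let $G=(V_G,E_G)$ be a finite simple graph. We regard the vertices as the variables of a polynomial ring $k[V_G]$, and write
\[ \I(G)=(uv ~|~ \{u,v\}\in E_G), \qquad A(G)=k[V_G]/\I(G) \]
for the \textbf{edge ideal} of $G$ and its quotient ring. The following property is due to Stanley \cite{Stanley}.

\begin{definition} \label{d.scm}
A finitely generated graded module $M$ over a polynomial ring is \textbf{sequentially Cohen-Macaulay} if it has a chain of graded submodules
\[ 0=M_0\subset M_1\subset\cdots\subset M_r=M \]
whose quotients $M_i/M_{i-1}$ are Cohen-Macaulay and have strictly increasing Krull dimensions. We apply the same term to a graph $G$ when $A(G)$ has this property.
\end{definition}

A \textbf{whisker} at a vertex $y$ is an edge joining $y$ to a new vertex of degree one. For $S\subseteq V_G$, let $G\cup W(S)$ be the result of attaching one whisker at each vertex of $S$. Villarreal \cite{V} proved that $G\cup W(V_G)$ is always Cohen-Macaulay, and Francisco and Van Tuyl \cite{FVT} proved that chordal graphs are sequentially Cohen-Macaulay. The purpose of this paper is to give a simpler proof of the following theorem of Francisco and H\`a \cite[Theorem 3.3]{FH}, from which both results follow.

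\medskip

\noindent{\bf Theorem~\ref{t.main}.} If $S\subseteq V_G$ and $G\backslash S$ is chordal or is the five-cycle $C_5$, then $G\cup W(S)$ is sequentially Cohen-Macaulay over every field.

\medskip

The original proof passes to the Alexander dual and constructs linear quotients in every degree, starting from the corresponding construction for chordal graphs in \cite{FVT}. The shortest earlier route we know goes through independence complexes. Woodroofe \cite[Lemma 6]{W} and Dochtermann and Engstr\"om \cite[Lemma 4.2]{DE} observed that an inclusion $N[x]\subseteq N[y]$ of closed neighborhoods makes $y$ a shedding vertex. They deduced that chordal graphs are vertex decomposable, strengthening the shellability proved by Van Tuyl and Villarreal \cite{VTV}. Biermann, Francisco, H\`a, and Van Tuyl \cite{BFHV} extended this to the graphs of Theorem~\ref{t.main}. Two further theorems then lead back to the ring: vertex decomposable complexes are shellable \cite{BW}, and shellable complexes are sequentially Cohen-Macaulay \cite{Stanley}.

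We borrow from \cite{DE,W} the induction on a pair of vertices with $N[x]\subseteq N[y]$, but we replace the whole passage through vertex decompositions and shellings by the substitution $x\mapsto x+y$. For $A=A(H)$, where $H$ is a graph with such a pair, this substitution splits the sequence
\[ 0\longrightarrow yA\longrightarrow A\longrightarrow A/yA\longrightarrow 0 \]
over a polynomial subring (Theorem~\ref{t.split}). The outer terms come from smaller graphs, and a direct sum of sequentially Cohen-Macaulay modules is sequentially Cohen-Macaulay. This one step handles both the whiskers and the chordal part. Apart from textbook facts on depth, dimension, and associated primes, the only result that the proof quotes is Dirac's theorem on simplicial vertices. The argument proves Theorem~\ref{t.main} in full, though it does not produce the linear quotients or vertex decompositions that the earlier proofs construct along the way.

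The splitting has several precedents. Its topological counterpart is a known wedge decomposition of the independence complex under the same hypothesis; see Adamaszek \cite[Section 3]{A}. Sums of the variables in a clique were used as nonzerodivisors by Herzog, Hibi, and Zheng \cite{HHZ}. The ``if'' direction of the equivalence in Theorem~\ref{t.split} is also known as a statement, for arbitrary shedding vertices \cite{JY}. Our contribution is the direct sum decomposition and the proof that it gives; we have not seen these elsewhere.

Since the sequentially Cohen-Macaulay property also passes to direct summands, the same argument can be read backwards. We obtain the criterion below, in which $N(T)$ is the set of vertices of $G$ having a neighbor in $T$. The choice $T=\emptyset$ gives the second main result of Francisco and H\`a \cite[Theorem 4.1]{FH}.

\medskip

\noindent{\bf Theorem~\ref{t.iff}.} For $S\subseteq V_G$, the graph $G\cup W(S)$ is sequentially Cohen-Macaulay over $k$ if and only if $G\backslash (S\cup N(T))$ is so for every independent set $T\subseteq S$.

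\section{Preliminaries} \label{s.prelims}

This section sets up notation and records three standard facts about modules.

\begin{notation}
For a vertex $v$ of a graph $G$, let $N(v)$ be its set of neighbors, and let $N[v]=N(v)\cup\{v\}$. The subgraph induced on $V_G\backslash U$ is written $G\backslash U$, or $G\backslash v$ when $U=\{v\}$. A set of vertices is \textbf{independent} if it contains no edge.
\end{notation}

A graph is \textbf{chordal} if it has no induced cycle of length four or more. A vertex is \textbf{simplicial} if its neighbors are pairwise adjacent. Dirac's theorem \cite{Dirac} says that every nonempty chordal graph has a simplicial vertex.

The next lemma is well known; see \cite{Schenzel} and \cite[Section 3]{TPDA} for the local versions. We include a proof to keep the paper self-contained.

\begin{lemma} \label{l.standard}
Let $M$ and $M'$ be finitely generated graded modules over a standard graded polynomial ring $R$.
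\begin{enumerate}
\item[(i)] $M\oplus M'$ is sequentially Cohen-Macaulay if and only if $M$ and $M'$ are.
\item[(ii)] $M$ is sequentially Cohen-Macaulay over $R$ if and only if $M[t]$ is so over $R[t]$.
\item[(iii)] Suppose that $M$ is finitely generated over a subalgebra $R'\subseteq R$ generated by linear forms. Then $M$ is sequentially Cohen-Macaulay over $R$ if and only if it is so over $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\ge 0$, let $D_d(M)=\{m\in M ~|~ \dim Rm\le d\}$, and let $D_{-1}(M)=0$. These submodules are graded, because the associated primes of $M$ are. Each $L_d(M)=D_d(M)/D_{d-1}(M)$ is zero or has dimension $d$. A nonzero submodule of a graded Cohen-Macaulay module has full dimension. So in any chain as in Definition~\ref{d.scm}, an element $m\in M_i\backslash M_{i-1}$ has $\dim Rm=\dim M_i/M_{i-1}$, and the $M_i$ are just the distinct $D_d(M)$. Hence $M$ is sequentially Cohen-Macaulay if and only if every nonzero $L_d(M)$ has depth $d$.

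For (i), we have $L_d(M\oplus M')=L_d(M)\oplus L_d(M')$, and the depth of a direct sum is the least depth of a nonzero summand.

For (ii), the associated primes of $(M/D_d(M))[t]$ are extended from those of $M/D_d(M)$, so they have dimension greater than $d+1$. Thus $D_{d+1}(M[t])=D_d(M)[t]$ and $L_{d+1}(M[t])=L_d(M)[t]$. Adjoining $t$ raises depth by one.

For (iii), the ring $R/\ann_R(m)\cong Rm$ is a finite extension of $R'/\ann_{R'}(m)\cong R'm$, so the two have the same dimension. Thus $L_d(M)$ is the same over $R$ and over $R'$. Its depth is also the same, since it is finitely generated over both (see \cite[Section 1.2]{BH}).
\end{proof}

By (ii), adding or deleting isolated vertices does not affect whether a graph is sequentially Cohen-Macaulay. By (iii), we may ignore variables that annihilate a module. Shifts of the grading are also irrelevant.

\section{Splittings and sequentially Cohen-Macaulay graphs} \label{s.scm}

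In this section we prove Theorem~\ref{t.main}. The model for the argument is a single edge. The ring $k[x,y]/(xy)$ is indecomposable over $k[x,y]$, but over $k[x+y]$ it is free with basis $1,y$.

\begin{theorem} \label{t.split}
Let $x$ and $y$ be distinct vertices of a graph $H$ with $N[x]\subseteq N[y]$. Let $A=A(H)$, and let $R'$ be the subalgebra of $R=k[V_H]$ generated by $x+y$ and the variables other than $x$ and $y$. Then
\begin{equation} \label{e.split}
A\cong A/yA\,\oplus\, yA
\end{equation}
as graded $R'$-modules, and both summands are cyclic. Consequently, $H$ is sequentially Cohen-Macaulay if and only if $H\backslash y$ and $H\backslash N[y]$ are.
\end{theorem}

\begin{proof}
The cyclic $R$-modules $A/yA$ and $yA$ are killed by $y$ and by $x$, respectively. Since $R=R'[y]=R'[x]$, they are generated over $R'$ by $1$ and by $y$. In particular $A=B+yA$, where $B$ is the image of $R'$ in $A$.

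To see that this sum is direct, write $\mathbf z$ for the variables other than $x,y$, and suppose that $f(x+y,\mathbf z)\in R'$ maps into $yA$. Setting $y=0$ gives $f(x,\mathbf z)\in\I(H\backslash y)$. The substitution $x\mapsto x+y$ carries $\I(H\backslash y)$ into $\I(H)$: it fixes the generators not involving $x$, and it sends a generator $xz$ to $xz+yz$, where $z$ is adjacent to $y$ by hypothesis. Hence $f(x+y,\mathbf z)\in\I(H)$. So $B\cap yA=0$, which proves \eqref{e.split}.

By Lemma~\ref{l.standard}(i) and (iii), $A$ is sequentially Cohen-Macaulay if and only if $A/yA$ and $yA$ are. The annihilator of $y$ in $A$ is generated by $N(y)$, so
\[ A/yA=A(H\backslash y) \qquad\text{and}\qquad yA\cong A(H\backslash N[y])[y](-1). \]
The last assertion now follows from Lemma~\ref{l.standard}(ii).
\end{proof}

The main theorem follows by a single induction.

\begin{theorem}[Francisco--H\`a] \label{t.main}
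If $S\subseteq V_G$ and $G\backslash S$ is chordal or is the five-cycle $C_5$, then $G\cup W(S)$ is sequentially Cohen-Macaulay over every field.
\end{theorem}

\begin{proof}
Let $H=G\cup W(S)$, and use induction on $|V_G|$. The hypothesis is inherited by $(G',S\cap V_{G'})$ for every induced subgraph $G'$ of $G$, because proper induced subgraphs of $C_5$ are chordal.

If $S\ne\emptyset$, take $y\in S$ and let $x$ be the other end of its whisker. If $S=\emptyset$ and $G$ is chordal with at least one edge, take a simplicial vertex $x$ in a component containing an edge, and let $y$ be a neighbor of $x$. In both cases $y\in V_G$, and $N[x]\subseteq N[y]$ in $H$. Up to isolated vertices, $H\backslash y$ and $H\backslash N[y]$ are
\begin{equation} \label{e.smaller}
(G\backslash y)\cup W(S\backslash \{y\}) \qquad\text{and}\qquad (G\backslash N[y])\cup W(S\backslash N[y]).
\end{equation}
These are sequentially Cohen-Macaulay by induction, and so is $H$ by Theorem~\ref{t.split}.

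Otherwise $H=G$ is edgeless or is $C_5$. In the first case $A(H)$ is a polynomial ring. In the second, label the vertices $z_1,\dots,z_5$ in cyclic order. The chain of ideals
\[ 0\subset(z_1z_4)\subset(z_1)\subset(z_1,z_3)\subset(z_1,z_3,z_4)\subset A(C_5) \]
has successive quotients $k[z_1,z_4]$, $k[z_1,z_3]$, $k[z_3,z_5]$, $k[z_2,z_4]$, and $k[z_2,z_5]$, up to shifts. All have depth and dimension two, so $A(C_5)$ is Cohen-Macaulay.
\end{proof}

\section{Splittings and non-sequentially Cohen-Macaulay graphs} \label{s.notscm}

So far we have used only one direction of the equivalence in Theorem~\ref{t.split}. Using both, we can say exactly when whiskering fails to give a sequentially Cohen-Macaulay graph.

\begin{theorem} \label{t.iff}
For $S\subseteq V_G$, the graph $G\cup W(S)$ is sequentially Cohen-Macaulay over $k$ if and only if $G\backslash (S\cup N(T))$ is so for every independent set $T\subseteq S$.
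\end{theorem}

\begin{proof}
We use induction on $|S|$; there is nothing to prove when $S=\emptyset$. Take $y\in S$. By Theorem~\ref{t.split}, $G\cup W(S)$ is sequentially Cohen-Macaulay if and only if both graphs in \eqref{e.smaller} are. By induction, the first has this property if and only if the stated condition holds for all $T$ with $y\notin T$. The independent subsets of $S$ containing $y$ are the sets $T'\cup\{y\}$ with $T'\subseteq S\backslash N[y]$ independent. So, again by induction, the second has the property if and only if the condition holds for all $T$ with $y\in T$.
\end{proof}

The form of this criterion comes from \cite[Section 4]{BFHV}. It is proved there with vertex decomposability in place of the sequentially Cohen-Macaulay property, and as stated here for bipartite graphs; the general case is raised as a question. One can also deduce it from \cite{JY} and \cite[Theorem 3.3]{VTV}. Taking $T=\emptyset$ recovers \cite[Theorem 4.1]{FH} without any computation of syzygies.

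\begin{corollary}[Francisco--H\`a] \label{c.notscm}
The graph $G\cup W(S)$ can be sequentially Cohen-Macaulay only if $G\backslash S$ is.
\end{corollary}

The nonempty sets $T$ in Theorem~\ref{t.iff} cannot be omitted.

\begin{example}
Following \cite[Example 3.8]{FH}, let $G$ consist of the four-cycle $z_1z_2z_3z_4$ and the edges $z_3z_5$, $z_4z_5$, $z_5z_6$, and let $S=\{z_6\}$. In $G\backslash S$ we have $N[z_5]\subseteq N[z_4]$, and deleting $z_4$ or $N[z_4]$ leaves a path or a single vertex. So $G\backslash S$ is sequentially Cohen-Macaulay by Theorems~\ref{t.split} and~\ref{t.main}. For $T=\{z_6\}$, however, $G\backslash(S\cup N(T))$ is a four-cycle, which is not sequentially Cohen-Macaulay \cite[Proposition 4.1]{FVT}. By Theorem~\ref{t.iff}, neither is $G\cup W(S)$.
\end{example}

\end{document}
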